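\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{On Bounded Solutions of the Balanced Pantograph Equation with Arbitrary Real Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation
$-a_2y''(x)+a_1y'(x)+y(x)=\int_0^\infty y(\alpha x)\,\mu(\rd\alpha)$,
where $\mu\ne\delta_1$ is a probability measure. Bogachev, Derfel,
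Molchanov, and Ockendon proved that its bounded solutions are constant if
$K:=\int\ln\alpha\,\mu(\rd\alpha)\le0$ and $a_1,a_2\ge0$. This was later
extended to $a_1^2+4a_2\ge0$, the range in which the differential operator
has a nonnegative Green function. We find the exact range of the theorem:
it holds for all real $(a_1,a_2)\ne(0,0)$ outside the ray $a_1=0$, $a_2<0$,
and fails at every point of that ray. Outside the ray we describe all
bounded solutions for every $\mu$, without moment assumptions. The proof
replaces martingales by an energy estimate, whose multiplier is built from
the Wiener--Hopf factorization of a random walk. For equations
$P(\rd/\rd x)\,y(x)=\EE[y(\alpha(x-\gamma))]$ of any order, in which shifts
are allowed, we show that the corresponding theorem holds if and only if
$|P|\ge1$ on the imaginary axis.
\end{abstract}

\section{Introduction}\label{sec1}

The \emph{pantograph equation} $y'(x)=a\,y(qx)+b\,y(x)$ owes its name to a
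model of current collection due to Ockendon and Tayler \cite{OT}. The
asymptotics of its solutions were worked out by Kato and McLeod \cite{KM},
and Kato \cite{K} raised the problem of deciding when an equation with
rescaled arguments has bounded solutions and of describing them. We study
this problem for the \emph{balanced} equation
\begin{equation}\label{eq:main}
-a_2\,y''(x)+a_1y'(x)+y(x)=\int_0^\infty y(\alpha x)\,\mu(\rd\alpha),
\qquad x\in\RR,
\end{equation}
where $a_1,a_2$ are real and not both zero, and $\mu\ne\delta_1$ is a
probability measure on $(0,\infty)$. We regard $\alpha$ as a random variable
with law $\mu$ and write Eq.~(\ref{eq:main}) as $P(D)y=Ty$, where
$$
D:=\frac{\rd}{\rd x},\qquad P(z):=1+a_1z-a_2z^2,\qquad
Ty(x):=\EE[y(\alpha x)].
$$
Constants are always solutions. A \emph{Liouville theorem} asserts that there
are no other bounded ones.

Derfel \cite{Der} discovered that, for first-order equations, the relevant
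parameter is $K:=\EE[\ln\alpha]$, and he settled the cases $K<0$ and $K>0$.
Bogachev, Derfel, Molchanov, and Ockendon \cite[Theorem~1]{BDMO} proved the
Liouville theorem for Eq.~(\ref{eq:main}) when $a_1,a_2\ge0$,
$\EE|\ln\alpha|<\infty$, and $K\le0$. They also constructed a nonconstant
bounded solution for $K>0$. Bogachev, Derfel, and Molchanov \cite{BDM1,BDM2}
then treated the ``archetypal'' equation $y(x)=\EE[y(\alpha(x-\beta))]$.
Their results cover pantograph equations of any order, with shifted
arguments, provided that the zeros of $P$ are real. For
Eq.~(\ref{eq:main}), this means that $a_1^2+4a_2\ge0$.

These proofs use the fact that $P(D)^{-1}$ is convolution with a probability
density, so that solutions are harmonic functions of a Markov chain. If
$a_1^2+4a_2<0$, the kernel of $P(D)^{-1}$ oscillates and this chain is no
longer available. If $a_1^2+2a_2<0$, the operator $P(D)^{-1}$ even amplifies
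a band of frequencies, by a factor that tends to infinity as $a_1\to0$.
Our main result shows that the Liouville theorem nevertheless survives as
long as $P$ has no zeros on the imaginary axis, that is, as long as
\begin{equation}\label{eq:range}
a_1\ne0\quad\text{or}\quad a_2>0.
\end{equation}

To state it, let $S_n=\xi_1+\dots+\xi_n$ ($S_0=0$) be the random walk whose
steps are independent copies of $\xi:=\ln\alpha$. Almost surely (a.s.),
either $S_n\to+\infty$ or
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}S_n=-\infty,
\end{equation}
and the alternative depends on $\mu$ only. Condition (\ref{eq:low}) is
equivalent to $\sum_n n^{-1}\PP\{S_n<0\}=\infty$, and it is equivalent to
$K\le0$ whenever $K\in[-\infty,\infty]$ is defined (see
Ref.~\cite[\S\S\,XII.2, XII.7]{Fe}).

\begin{theorem}\label{th1}
{\rm(a)} Assume condition \eqref{eq:range}, and let $\mu\ne\delta_1$ be
arbitrary. Then all bounded solutions of Eq.~\eqref{eq:main} are constant if
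and only if condition \eqref{eq:low} holds.

{\rm(b)} In the remaining case $a_1=0$, $a_2<0$, there is a measure
$\mu\ne\delta_1$ with $\EE|\ln\alpha|<\infty$ and $K=0$ for which
Eq.~\eqref{eq:main} has a nonconstant bounded solution.
\end{theorem}

When nonconstant bounded solutions exist, we can list them. Let $\calI$ be
the space of all $h\in L^\infty(\RR)$ such that $h(cx)=h(x)$ almost
everywhere, for each $c\in\supp\mu$.

\begin{theorem}\label{th2}
Assume condition \eqref{eq:range}, and let $S_n\to+\infty$ a.s. Then there
is a real function $\rho\in L^1(\RR)$, with $\int\rho=1$, such that
$h\mapsto h*\rho$ is a bijection of $\calI$ onto the space of bounded
solutions of Eq.~\eqref{eq:main}. In particular, this space is
infinite-dimensional if $\mu$ is carried by the integer powers of a single
number, and two-dimensional otherwise.
\end{theorem}

In the setting of Ref.~\cite{BDMO}, the solution found there corresponds to
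$h=\one_{(0,\infty)}$. Uniqueness among solutions with limits at $\pm\infty$
was proved, for real zeros of $P$, in Ref.~\cite{BDM2}. Solutions that are
asymptotically periodic in $\ln x$ go back to Ref.~\cite{KM}.

Theorem \ref{th1} depends on two features of Eq.~(\ref{eq:main}). The first
is its order: in Section~\ref{sec2} we give a third-order equation with
$K<0$ for which $P$ has no imaginary zeros and yet the Liouville theorem
fails. The second is the absence of shifts. Consider, as in
Ref.~\cite{BDM1}, the equation
\begin{equation}\label{eq:shift}
P(D)\,y(x)=\EE[y(\alpha(x-\gamma))],\qquad x\in\RR,
\end{equation}
where $(\alpha,\gamma)$ is any real random vector with $\alpha\ne0$. The
walk $S_n$ is now generated by $\xi=\ln|\alpha|$. For this class, too, the
exact range can be found, and in every order.

\begin{theorem}\label{th3}
Let $P$ be a nonconstant complex polynomial with $P(0)=1$.

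{\rm(a)} If $|P(\ri k)|\ge1$ for all $k\in\RR$ and condition \eqref{eq:low}
holds, then all bounded solutions of Eq.~\eqref{eq:shift} are constant.

{\rm(b)} If $|P(\ri k_0)|<1$ for some $k_0\in\RR$, then $\re^{\ri k_0x}$
solves Eq.~\eqref{eq:shift} for some finitely supported law of
$(\alpha,\gamma)$ with $\alpha>0$, $\alpha\not\equiv1$, and $K=0$.
\end{theorem}

Polynomials with only real zeros satisfy the inequality in part (a). In the
second order, $|P(\ri k)|^2=1+(a_1^2+2a_2)k^2+a_2^2k^4$, which gives the
following.

\begin{corollary}
For $P(z)=1+a_1z-a_2z^2$ with real $(a_1,a_2)\ne(0,0)$, the Liouville theorem
holds for all equations \eqref{eq:shift} subject to condition \eqref{eq:low}
if and only if $a_1^2+2a_2\ge0$.
\end{corollary}

We do not decide, for each individual $\mu$, what happens on the ray
$a_1=0$, $a_2<0$, nor do we determine the exact range for equations of
higher order without shifts.

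The idea behind Theorem \ref{th1} is best seen on the prototype
$$
y''(x)+a_1y'(x)+y(x)=\tfrac12\,y(qx)+\tfrac12\,y(x/q),\qquad a_1>0.
$$
A bounded solution annihilates the range of the adjoint operator in $L^1$,
so it is enough to show that this range is large. After the Fourier
transform and the substitution $k=\re^t$, the adjoint becomes
$$
Hu(t)=(1+\ri a_1\re^t-\re^{2t})\,u(t)-\EE[u(t+\xi)].
$$
In the prototype $\xi$ is symmetric, and hence
$\Im\langle Hu,u\rangle=a_1\int\re^t|u|^2\,\rd t$ in $L^2(\rd t)$. This
controls $u$, however small the damping $a_1$ may be. For a general $\mu$
the identity breaks down. We restore it, up to small errors, by a
convolution operator that symmetrizes $1-\EE[u(\cdot+\xi)]$ and the
multiplication by $\re^{2t}$ at the same time. Its symbol is analytic in a
strip, and these two requirements prescribe the argument of the symbol on
the two edges. The damping term involves the middle line of the strip, where
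the maximum principle shows that it keeps its sign.

The passage to a difference equation by an integral transform is familiar
in this subject (see Refs.~\cite{DM} and \cite[\S\,3]{BDMO}). So is, in the
theory of Markov operators, the use of $L^1$ duality to prove Liouville
theorems \cite{Derr}. Our multiplier is related in spirit to the solution of
first-order Mellin recurrences by Wiener--Hopf factors, due to Patie and
Savov \cite{PS}.

Section \ref{sec2} contains the counterexamples, and Section \ref{sec3}
collects the facts we need about random walks. The multiplier is constructed
in Section \ref{sec4} and yields an \emph{a priori} estimate in Section
\ref{sec5}. We solve the adjoint equation in Section \ref{sec6} and complete
the proofs in Section~\ref{sec7}.

\section{Explicit solutions}\label{sec2}

\begin{proof}[Proof of Theorem \ref{th1}{\rm(b)}]
Rescaling $x$, we may take $a_2=-1$. Let $U_1,U_2$ be independent and
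uniform on $(0,1)$, and for $c\ge0$ set
$$
\alpha:=U_1^{1/2}U_2^{-c},\qquad y(x):=\Si(x)-c\sin x,\qquad
\Si(x):=\int_0^1\frac{\sin kx}{k}\,\rd k.
$$
The function $y$ is bounded and nonconstant. Since
$y(v^{-c}x)=\frac{\partial}{\partial v}\bigl(v\Si(v^{-c}x)\bigr)$, we have
$\EE[y(U_2^{-c}x)]=\Si(x)$. Therefore
$$
\EE[y(\alpha x)]=\EE[\Si(U_1^{1/2}x)]
=\int_0^1(1-k^2)\,\frac{\sin kx}{k}\,\rd k=y(x)+y''(x).
$$
Here $K=c-\frac12$, so it remains to take $c=\frac12$.
\end{proof}

Next we give the third-order example. Let $P_0(z):=(1+z)(1+z^2)$, and for
$0\le k<1$ put
$$
\chi(k):=(1-k^4)^{1/4}\exp\biggl(\ri\int_0^k\frac{\rd s}{1-s^4}\biggr),
\qquad \varphi(k):=\frac{\chi(k)}{P_0(\ri k)}.
$$
Then $k\chi'=\chi-\varphi$ and $\chi(1-)=0$, whence
$\chi(k)/k=\int_k^1\varphi(s)s^{-2}\,\rd s$. As $(\varphi(k)-1)/k$ is
integrable on $(0,1)$, the smooth function
$$
y(x):=\int_0^1\Im\bigl(\re^{\ri kx}\varphi(k)\bigr)\,\frac{\rd k}{k}
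$$
equals $\Si(x)+o(1)$ as $x\to\pm\infty$. Thus it is bounded and nonconstant.
By Fubini's theorem,
$$
\int_0^1y(\alpha x)\,\rd\alpha
=\int_0^1\Im\bigl(\re^{\ri kx}\chi(k)\bigr)\,\frac{\rd k}{k}=P_0(D)\,y(x).
$$
Hence $P(D)y=Ty$, where $P:=\frac12(1+P_0)$ and $\mu$ is the average of
$\delta_1$ and the uniform law on $(0,1)$. In this example $K=-\frac12$, and
$2P(\ri k)=2-k^2+\ri k(1-k^2)$ does not vanish for real $k$.

\begin{proof}[Proof of Theorem \ref{th3}{\rm(b)}]
Since $k_0\ne0$, we can write $P(\ri k_0)=p\,\re^{-\ri k_0\gamma_0}$ with
$0\le p<1$ and $\gamma_0\in\RR$. Give mass $p$ to the point $(1,\gamma_0)$
and mass $(1-p)/4$ to each of the points $(a,0)$ and $(a,\pi/(ak_0))$, where
$a\in\{2,\frac12\}$. Then $K=0$. For $y(x)=\re^{\ri k_0x}$, the
contributions of the last four points cancel in pairs, and both sides of
Eq.~(\ref{eq:shift}) equal $P(\ri k_0)\,y(x)$.
\end{proof}

\section{Ladder operators}\label{sec3}

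Let $\tau_+:=\min\{n\ge1:S_n\ge0\}$ and $\tau_-:=\min\{n\ge1:S_n<0\}$.
Expectations involving $\tau_\pm$ are taken over the event
$\{\tau_\pm<\infty\}$. For $0\le r\le1$, define
\begin{gather*}
Mu(t):=\EE[u(t+\xi)],\qquad
M^r_\pm u(t):=\EE\bigl[r^{\tau_\pm}u(t+S_{\tau_\pm})\bigr],\\
m_\pm(r):=\EE[r^{\tau_\pm}],\qquad
\ell_r(\rd s):=\sum_{n=1}^\infty\frac{r^n}{n}\,\PP\{S_n\in\rd s\}.
\end{gather*}
The operator $M^r_\pm$ is convolution with a positive measure of mass
$m_\pm(r)\le r$, which is continuous in $r\in[0,1]$ in total variation.
Condition (\ref{eq:low}) implies $m_-(1)=1$.

For $r<1$ the measure $\ell_r$ is finite, and the Spitzer--Baxter identities
(see Ref.~\cite[\S\,XVIII.3]{Fe}) state that
\begin{equation}\label{eq:SB}
1-\EE\bigl[r^{\tau_\pm}\re^{-z|S_{\tau_\pm}|}\bigr]
=\exp\biggl(-\int_{\RR_\pm}\re^{-z|s|}\,\ell_r(\rd s)\biggr),\qquad\Re z\ge0,
\end{equation}
where $\RR_+=[0,\infty)$ and $\RR_-=(-\infty,0)$. They yield the
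Wiener--Hopf factorization
\begin{equation}\label{eq:WH}
1-rM=(1-M^r_-)(1-M^r_+),\qquad 1-r=(1-m_-(r))(1-m_+(r)),
\end{equation}
which extends to $r=1$ by continuity.

\begin{proposition}\label{pr1}
{\rm(i)} The numbers $\kappa_\pm:=\EE[\re^{-|S_{\tau_\pm}|/2}]$ are less
than $1$, and
\begin{equation}\label{eq:ell}
\int_\RR\re^{-|s|/2}\,\ell_1(\rd s)<\infty.
\end{equation}

{\rm(ii)} Assume condition \eqref{eq:low}, and let
$\tau(x):=\min\{n\ge0:x+S_n<0\}$. Then
$$
C_0:=\sup_{x\ge0}\ \EE\sum_{0\le n<\tau(x)}\re^{-x-S_n}<\infty.
$$
\end{proposition}

\begin{proof}
(i) We have $\kappa_-<1$ because $S_{\tau_-}<0$. If $\PP\{\xi>0\}>0$, then
$S_{\tau_+}>0$ with positive probability. Otherwise
$\PP\{\tau_+=\infty\}=\PP\{\xi<0\}>0$. In both cases $\kappa_+<1$. Now take
$z=\frac12$ in Eq.~(\ref{eq:SB}) and let $r\uparrow1$.

(ii) Cut the walk at its strict descending ladder epochs, where it takes the
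values $-h_j$, with $0=h_0<h_1<\cdots$. By the strong Markov property, the
expectation in question equals
$$
\EE\sum_{j:\,h_j\le x}\re^{-(x-h_j)}\ \cdot\
\EE\sum_{0\le n<\tau_-}\re^{-S_n}.
$$
The first factor is bounded in $x$, since a renewal measure is uniformly
bounded on unit intervals. By the duality lemma \cite[\S\,XII.2]{Fe}, the
second equals $\sum_{j\ge0}(\EE[\re^{-S_{\tau_+}}])^j\le(1-\kappa_+)^{-1}$.
\end{proof}

\section{The multiplier}\label{sec4}

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and the inner
product (linear in the first argument) of $L^2=L^2(\RR,\rd t)$. Put
$$
Qu(t):=\re^tu(t),\qquad \tilde u(z):=\int_\RR\re^{zt}u(t)\,\rd t.
$$
The \emph{symbol} of the convolution with a complex measure $\nu$ is
$\tilde\nu(z):=\int\re^{zs}\,\nu(\rd s)$. If
$\int\re^{\lambda s}\,|\nu|(\rd s)<\infty$ and $Q^\lambda u\in L^2$, then
$Q^\lambda(\nu*u)$ is obtained from $Q^\lambda u$ by the Fourier multiplier
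$\tilde\nu(\lambda+\ri\eta)$, $\eta\in\RR$.

Let $0<r<1$ and $\Psi:=1-rM$. On the line $z=\ri\eta$, the symbol of $\Psi$
is
\begin{equation}\label{eq:psi}
\psi(\eta)=1-r\,\EE[\re^{-\ri\eta\xi}],\qquad
\ln\psi(\eta)=-\int_\RR\re^{-\ri\eta s}\,\ell_r(\rd s).
\end{equation}
Here $\Re\psi\ge1-r$ and the logarithm is the principal one, so
$|\Im\ln\psi|<\pi/2$.

Given $\varepsilon\in(0,\frac14]$, use Eq.~(\ref{eq:ell}) to choose
$\delta\in(0,1]$ such that $\ell_1\{0<|s|\le\delta\}\le\varepsilon/\re$. For
$-1\le\Re z\le0$, define $w(z):=\re^{F(z)}$, where
$$
F(z):=\int_{|s|\le\delta}\re^{-zs}\,\ell_r(\rd s)
-\int_{|s|>\delta}\frac{\cosh((z+1)s)}{\sinh s}\,\ell_r(\rd s).
$$
The cutoff at $\delta$ is needed because $1/\sinh s$ may fail to be
$\ell_r$-integrable near zero. To keep track of the dependence on $\delta$,
we also introduce
$$
\Omega(z):=\exp\biggl(-\frac12\int_{\delta<|s|\le1}\frac{\re^{zs}}{s}\,
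\ell_r(\rd s)\biggr),\qquad \omega(\eta):=|\Omega(\ri\eta)|^2.
$$
Expanding the hyperbolic cosine shows that $F=\tilde\nu$ for a measure with
$\int(1+\re^{-s})\,|\nu|(\rd s)<\infty$. Such measures form a Banach algebra
under convolution, so $w$ is the symbol of a convolution operator $W$ of the
same class. Likewise, $\Omega$ is the symbol of a convolution operator $N$
whose measure has all exponential moments.

In what follows, $C$ and $c$ denote positive constants that may depend on
$\mu,a_1,a_2$. Until $\varepsilon$ is fixed in Section~\ref{sec5}, they
\emph{do not depend on} $\varepsilon$ or $\delta$, and they never depend on
$r$. The same applies to the constants implied by $\asymp$ and $O(\cdot)$.

\begin{proposition}\label{pr2}
The following statements hold uniformly in $\eta\in\RR$ and $0<r<1$.

{\rm(i)} $|\Omega(\lambda+\ri\eta)|^2\asymp\omega(\eta)$ for
$|\lambda|\le2$, and $|\ln\omega(\eta)|\le C/\delta$.

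{\rm(ii)} $|w(-\frac12+\ri\eta)|\asymp|w(-1+\ri\eta)|\asymp\omega(\eta)$.

{\rm(iii)} $w(\ri\eta)\psi(\eta)$ is real and is at least
$c\,|\psi(\eta)|^2\omega(\eta)$.

{\rm(iv)} $|\arg w(-1+\ri\eta)|\le\varepsilon$ and
$|\arg w(-\frac12+\ri\eta)|\le\pi/3$.
\end{proposition}

\begin{proof}
We have
$\ln\omega(\eta)=-\int_{\delta<|s|\le1}s^{-1}\cos(\eta s)\,\ell_r(\rd s)$ and
$\ell_r\le\ell_1$. Thus (i) follows from Eq.~(\ref{eq:ell}) and the
boundedness of $(\re^{\lambda s}-1)/s$ on $[-1,1]$. Similarly, (ii) follows
from Eq.~(\ref{eq:ell}) and the relation
$$
\frac{\cosh((\lambda+1)s)}{\sinh s}-\frac{\one_{\{|s|\le1\}}}{s}
=O(\re^{-|s|/2}),\qquad\lambda\in\{-\tfrac12,-1\}.
$$

Since $\cosh((1+\ri\eta)s)/\sinh s=\coth s\,\cos\eta s+\ri\sin\eta s$,
Eq.~(\ref{eq:psi}) gives
\begin{equation}\label{eq:real}
F(\ri\eta)+\ln\psi(\eta)
=-\int_{|s|>\delta}(1+\coth s)\cos(\eta s)\,\ell_r(\rd s)\in\RR.
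\end{equation}
Consequently $w(\ri\eta)\psi(\eta)>0$, and
$$
\ln\frac{|\psi(\eta)|^2\omega(\eta)}{w(\ri\eta)\psi(\eta)}
=\int_\RR b(s)\cos(\eta s)\,\ell_r(\rd s),
$$
where
$$
b(s):=-2+\one_{\{|s|>\delta\}}
\biggl(1+\coth s-\frac{\one_{\{|s|\le1\}}}{s}\biggr)
=-2\cdot\one_{\{s<0\}}+O(\re^{-|s|}).
$$
By Eqs.~(\ref{eq:SB}) and (\ref{eq:ell}), the last integral equals
$2\ln\bigl|1-\EE[r^{\tau_-}\re^{\ri\eta S_{\tau_-}}]\bigr|+O(1)$, which is
bounded above. This proves (iii).

Finally, $\Im F$ is bounded and continuous on the strip $-1\le\Re z\le0$ and
harmonic inside it. On the left edge the second integral defining $F$ is
real, so $|\Im F|\le\varepsilon$ by the choice of $\delta$. On the right
edge, $|\Im F|\le\pi/2$ by Eq.~(\ref{eq:real}). The maximum principle for a
strip gives $|\Im F|\le\pi/4+\varepsilon/2\le\pi/3$ on the middle line.
\end{proof}

We shall use the norm $[f]$ defined by
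$$
[f]^2:=\|Nf\|^2=\frac1{2\pi}\int_\RR|\tilde f(\ri\eta)|^2\,\omega(\eta)\,\rd\eta,
$$
with $[f]:=\infty$ for $f\notin L^2$. By Proposition \ref{pr2}(i),
\begin{equation}\label{eq:N}
\|Q^\lambda Nf\|\asymp[Q^\lambda f]\qquad(|\lambda|\le2,\ \ Q^\lambda f\in L^2).
\end{equation}
For fixed $\delta$, the norms $[\,\cdot\,]$ and $\|\cdot\|$ are equivalent
uniformly in $r$.

\section{An a priori estimate}\label{sec5}

In this section and the next, we assume condition (\ref{eq:range}). Set
$$
V(t):=P(\ri\re^t)=1+\ri a_1\re^t+a_2\re^{2t},\qquad
\sigma:=\begin{cases}\frac12,&a_1\ne0,\\ 1,&a_1=0,\end{cases}
$$
so that $|V(t)-1|\le C\re^{2\sigma\Re t}$ for $\Re t\le0$. For
$\theta\in\RR$, consider the closed operator
$$
H_\theta:=V(\cdot+\ri\theta)-rM
$$
on the domain $\calD:=\{u\in L^2:Q^{\deg P}u\in L^2\}$, which we equip with
the norm $\|u\|+\|Q^{\deg P}u\|$.

\begin{proposition}\label{pr3}
For every sufficiently small $\varepsilon>0$ there is a constant
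$C_\varepsilon$ such that, for all $0<r<1$ and $|\theta|\le\varepsilon$, the
operator $H_\theta\colon\calD\to L^2$ is invertible and
\begin{equation}\label{eq:apriori}
\|Q^\sigma u\|+\|Q^{-\sigma}\Psi u\|
\le C_\varepsilon\|Q^{-\sigma}H_\theta u\|,\qquad u\in\calD.
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\calD$ and $g:=H_\theta u$, and put
\begin{gather*}
X:=[Q^{1/2}u],\qquad Y:=[Qu],\qquad Z:=[\Psi u],\\
B:=\langle Wg,u\rangle,\qquad G:=\min\{[g],[Q^{-\sigma}g]\}.
\end{gather*}
All these quantities are finite. The main step is to show that, for small
$\varepsilon$,
\begin{equation}\label{eq:energy}
Z^2+[Q^\sigma u]^2\le C\,(|B|+G^2).
\end{equation}

Let $I_0:=\langle W\Psi u,u\rangle$, and for $1\le j\le\deg P$ let
$$
I_j:=\langle WQ^ju,u\rangle=\langle Q^{-j/2}WQ^ju,Q^{j/2}u\rangle.
$$
By Plancherel's theorem,
\begin{align*}
I_0&=\frac1{2\pi}\int_\RR w(\ri\eta)\psi(\eta)\,|\tilde u(\ri\eta)|^2\,\rd\eta,\\
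I_j&=\frac1{2\pi}\int_\RR w(-j/2+\ri\eta)\,|\tilde u(j/2+\ri\eta)|^2\,\rd\eta.
\end{align*}
Proposition \ref{pr2} therefore shows that $I_0$ is real and that
\begin{equation}\label{eq:I}
\begin{gathered}
I_0\ge cZ^2,\qquad \Re I_1\asymp|I_1|\asymp X^2,\\
\Re I_2\asymp|I_2|\asymp Y^2,\qquad|\Im I_2|\le C\varepsilon Y^2.
\end{gathered}
\end{equation}

If $a_1=0$, then $a_2>0$ and $B=I_0+a_2\re^{2\ri\theta}I_2$. Taking real
parts, we obtain Eq.~(\ref{eq:energy}).

Now let $a_1\ne0$. (If $a_2=0$, all terms containing $I_2$ or $Y$ are to be
omitted.) With $\zeta:=\ri\re^{\ri\theta}\sgn a_1$, we have
$|\Re\zeta|\le\varepsilon$ and
$$
B=I_0+|a_1|\,\zeta I_1-a_2\,\zeta^2I_2.
$$
We use this identity twice, first solving it for $I_0$ and then taking the
real part of $\bar\zeta B$. In view of Eq.~(\ref{eq:I}), this gives
\begin{align}
I_0&\le|B|+C(X^2+Y^2),\label{eq:one}\\
X^2&\le C|B|+C\varepsilon\,(I_0+Y^2).\label{eq:two}
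\end{align}
To estimate $Y$ when $a_2\ne0$, put $f:=NQ^2u$. By Eq.~(\ref{eq:N}),
$\|Q^{-1}f\|\asymp Y$ and $\|Q^{-3/2}f\|\asymp X$. Moreover,
$$
a_2\,\zeta^2f=N\Psi u+|a_1|\,\zeta NQu-Ng.
$$
Fix $t_0\ge0$. We estimate $Q^{-1}f$ by this equation on $(t_0,\infty)$, and
by $\re^{t_0/2}|Q^{-3/2}f|$ on $(-\infty,t_0]$. The result is
$$
Y\le C\bigl(\re^{t_0/2}X+\re^{-t_0}(Z+Y)+G\bigr),
$$
with $C$ independent of $t_0$. Combine this with $Z^2\le CI_0$ and
Eq.~(\ref{eq:one}), and choose $t_0$ large, independently of $\varepsilon$.
We get
\begin{equation}\label{eq:three}
I_0+Y^2\le C\,(|B|+G^2+X^2).
\end{equation}
For $a_2=0$, this is already contained in Eq.~(\ref{eq:one}). Substituting
Eq.~(\ref{eq:three}) into Eq.~(\ref{eq:two}), we find that
$X^2\le C(|B|+G^2)$ once $\varepsilon$ is small enough. Together with
Eq.~(\ref{eq:three}), this proves Eq.~(\ref{eq:energy}).

Next, suppose that $Q^{-\sigma}g\in L^2$. By Proposition \ref{pr2}(ii),
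$$
|B|=|\langle Q^{-\sigma}Wg,Q^\sigma u\rangle|\le C\,[Q^{-\sigma}g]\,[Q^\sigma u].
$$
Hence Eq.~(\ref{eq:energy}) and the equivalence of norms give
$$
\|\Psi u\|+\|Q^\sigma u\|\le C_\varepsilon\|Q^{-\sigma}g\|.
$$
For $t\ge0$ we have $|Q^{-\sigma}\Psi u|\le|\Psi u|$. For $t<0$, the equation
$H_\theta u=g$ gives $|Q^{-\sigma}\Psi u|\le|Q^{-\sigma}g|+C|Q^\sigma u|$.
This proves Eq.~(\ref{eq:apriori}).

It remains to prove invertibility, for which the constants may depend on
$r$. We have $Z\ge(1-r)[u]$, $G\le[g]$, and $|B|\le\|W\|\,\|g\|\,\|u\|$. Thus
Eq.~(\ref{eq:energy}) shows that $H_\theta$ is bounded below in $L^2$. Its
adjoint is an operator of the same form, with $(a_1,\theta,\xi)$ replaced by
$(-a_1,-\theta,-\xi)$, so for small $\varepsilon$ it is bounded below as
well. Therefore $H_\theta$ is bijective.
\end{proof}

From now on we fix $\varepsilon\in(0,\frac14]$ so that Proposition \ref{pr3}
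applies both to $(a_1,a_2,\xi)$ and to $(-a_1,a_2,-\xi)$.

\section{The adjoint equation}\label{sec6}

Because Proposition \ref{pr3} allows $\theta\ne0$, solutions of the adjoint
equation are analytic in a strip. This lets us pass from $L^2$ bounds in the
variable $t$ to $L^1$ bounds in the variable $x$.

For a function $g$ holomorphic in $\Sigma:=\{|\Im t|<\varepsilon\}$, put
$$
|g|_\lambda:=\sup_{|\theta|<\varepsilon}\|Q^\lambda g(\cdot+\ri\theta)\|.
$$
Let $\calA$ be the Banach space of holomorphic functions on the narrower
strip $\{|\Im t|<\varepsilon/2\}$ that are integrable with respect to area.
Real translations act isometrically on $\calA$, and
$\sup_{t\in\RR}|u(t)|\le C\|u\|_\calA$. The Fourier transform in $x$ is
$\hat f(k):=\int\re^{\ri kx}f(x)\,\rd x$.

\begin{proposition}\label{pr4}
There is a bounded linear map $J\colon\calA\to L^1(\RR)$ such that
$\widehat{Ju}(k)=u(\ln k)$ for $k>0$ and $\widehat{Ju}(k)=0$ for $k\le0$.
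\end{proposition}

\begin{proof}
The Cauchy--Schwarz inequality and Plancherel's theorem give the classical
bound
\begin{equation}\label{eq:CB}
\|f\|_{L^1}\le C\bigl(\|\hat f\|_{L^2}+\|\hat f'\|_{L^2}\bigr).
\end{equation}
Choose $\phi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\phi(t-j)=1$.
Define $f_j$ by $\hat f_j(k):=\phi(\ln k-j)\,u(\ln k)$ for $k>0$, and
$\hat f_j(k):=0$ otherwise. A dilation of $\hat f_j$ does not change
$\|f_j\|_{L^1}$. Applying Eq.~(\ref{eq:CB}) to $\hat f_j(\re^jk)$, we obtain
$$
\|f_j\|_{L^1}\le C\max_{[j-1,\,j+1]}(|u|+|u'|).
$$
By Cauchy's estimates, the sum of these maxima is at most $C\|u\|_\calA$.
Set $Ju:=\sum_jf_j$.
\end{proof}

\begin{proposition}\label{pr5}
Let $g$ be holomorphic in $\Sigma$, with $|g|_0+|g|_{-\sigma}<\infty$. For
each $0<r<1$, the equation $(V-rM)\,u_r=g$ has a solution $u_r\in\calA$ such
that
\begin{equation}\label{eq:A}
\|u_r\|_\calA\le\frac{C\,|g|_{-\sigma}}{1-m_+(r)}.
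\end{equation}
Moreover, the family $\{(1-rM)\,u_r:0<r<1\}$ is relatively compact in
$\calA$.
\end{proposition}

\begin{proof}
The operators $H(z):=V(\cdot+z)-rM\colon\calD\to L^2$ depend holomorphically
on $z\in\Sigma$. Each is conjugate to $H_{\Im z}$ by a real translation, and
so is invertible. Hence $U(z):=H(z)^{-1}g(\cdot+z)$ is a holomorphic
$L^2$-valued function, and $U(z+s)=U(z)(\cdot+s)$ for real $s$. This identity
shows that the weak derivative of $U(z)$ in $t$ is $U'(z)$. Thus $U$ is
holomorphic with values in the Sobolev space $W^{1,2}(\RR)$, which embeds in
the bounded continuous functions. It follows that $u_r(z):=U(z)(0)$ is
holomorphic in $\Sigma$ and bounded on narrower strips, and that
$u_r(\cdot+z)=U(z)$. In particular, $(V-rM)u_r=g$.

By Proposition \ref{pr3},
$|u_r|_\sigma+|\Psi u_r|_{-\sigma}\le C|g|_{-\sigma}$. The factorization
(\ref{eq:WH}) gives two expressions for the same function:
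$$
v_r:=(1-M^r_+)\,u_r=\sum_{n\ge0}(M^r_-)^n\,\Psi u_r.
$$
Since $S_{\tau_+}\ge0$, $S_{\tau_-}<0$, and $\sigma\ge\frac12$, we have
$|M^r_\pm f|_{\pm\sigma}\le\kappa_\pm|f|_{\pm\sigma}$. Using the first
expression for the weight $Q^\sigma$ and the second for $Q^{-\sigma}$, we
obtain
\begin{equation}\label{eq:v}
|v_r|_\sigma+|v_r|_{-\sigma}\le C\,|g|_{-\sigma}.
\end{equation}
By the Cauchy--Schwarz inequality, the integral of $|v_r|$ over
$\Sigma\cap\{|\Re t|\ge R\}$ is at most $C\re^{-\sigma R}|g|_{-\sigma}$ for
every $R\ge0$. Thus $\|v_r\|_\calA\le C|g|_{-\sigma}$, and Montel's theorem
shows that $\{v_r\}$ is relatively compact in $\calA$.

Now $u_r=\sum_{n\ge0}(M^r_+)^nv_r$, and the norm of $M^r_+$ on $\calA$ is at
most $m_+(r)$. This proves Eq.~(\ref{eq:A}). The last assertion holds because
$(1-rM)u_r=(1-M^r_-)v_r$ and $r\mapsto M^r_-$ is norm continuous on $[0,1]$.
\end{proof}

\section{Proof of the main results}\label{sec7}

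Let $P$ be any nonconstant polynomial without zeros on the imaginary axis.
By partial fractions, there is $\Gamma\in L^1(\RR)$ with
$\hat\Gamma(k)=1/P(-\ri k)$. The equation $P(D)y=0$ has no nonzero bounded
solutions, so for bounded $f$ the only bounded solution of $P(D)y=f$ is
$\Gamma*f$. Under condition (\ref{eq:range}), the bounded solutions of
Eq.~(\ref{eq:main}) are therefore those of
\begin{equation}\label{eq:Gamma}
y=\Gamma*Ty.
\end{equation}
(A bounded solution of Eq.~(\ref{eq:Gamma}) is continuous; hence so is $Ty$,
and $y$ is a classical solution.) In Theorems \ref{th1} and \ref{th2} it
suffices to consider real $y$.

The operator $T$ on $L^\infty$ is the adjoint of the contraction
$T_*f(x):=\EE[\alpha^{-1}f(x/\alpha)]$ of $L^1$. Since
$\widehat{T_*f}(k)=\EE[\hat f(\alpha k)]$, we have $T_*J=JM$.

We test solutions against the functions $Jg_b$, where
$$
g_b(t):=\re^{2t}\exp(-b\,\re^t),\qquad Jg_b(x)=\frac1{\pi(b+\ri x)^3}
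\qquad(b>0).
$$
If $y$ is real, bounded and continuous, then
\begin{equation}\label{eq:test}
\int_\RR y\,Jg_b\,\rd x=0\ \ \text{for all }b>0
\quad\Longrightarrow\quad y\text{ is constant}.
\end{equation}
Indeed, the function
$\int\bigl((b+\ri x)^{-1}-(1+\ri x)^{-1}\bigr)y(x)\,\rd x$ is holomorphic in
$\Re b>0$, and under this hypothesis it is affine. Its real part is, up to
constants, the Poisson integral of $y$. Being bounded, it is constant, and
hence so is $y$.

Fix $b>0$. Let $u_r$ be given by Proposition \ref{pr5} with $g=g_b$, and put
$f_r:=Ju_r$. Then $P(\ri k)\hat f_r$ is the Fourier transform of
$Jg_b+rT_*f_r$, that is, $f_r=\Gamma(-\,\cdot)*(Jg_b+rT_*f_r)$. For a bounded
solution $y$, Eq.~(\ref{eq:Gamma}) and Fubini's theorem give
$\int(Jg_b+rT_*f_r)\,y=\int f_r\,Ty$. Equivalently,
\begin{equation}\label{eq:dual}
\int_\RR y\,Jg_b\,\rd x=(1-r)\int_\RR f_r\,Ty\,\rd x.
\end{equation}

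\begin{proof}[Proof of Theorem \ref{th1}{\rm(a)}]
By Proposition \ref{pr4} and Eqs.~(\ref{eq:dual}), (\ref{eq:A}), and
(\ref{eq:WH}),
$$
\biggl|\int_\RR y\,Jg_b\,\rd x\biggr|
\le C\,|g_b|_{-\sigma}\|y\|_{L^\infty}\,\frac{1-r}{1-m_+(r)}
=C\,|g_b|_{-\sigma}\|y\|_{L^\infty}\,(1-m_-(r)).
$$
Under condition (\ref{eq:low}), the right-hand side tends to zero as
$r\uparrow1$, so $y$ is constant by Eq.~(\ref{eq:test}). If condition
(\ref{eq:low}) fails, then $S_n\to+\infty$ a.s., and nonconstant bounded
solutions are provided by Theorem \ref{th2}, which we prove next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We first construct a real $\rho\in L^1$ such that
\begin{equation}\label{eq:rho}
P(-\ri k)\,\hat\rho(k)=\EE[\hat\rho(k/\alpha)]\quad(k\in\RR),\qquad
\hat\rho(0)=1.
\end{equation}
Let $\check V$, $\check M$, $\check M^r_\pm$, and $\check m_\pm$ refer to the
data $(-a_1,a_2,-\xi)$. Since $-S_n\to-\infty$, we have $\check m_-(1)=1$ and
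$p:=1-\check m_+(1)>0$. Put $\phi(t):=\exp(-\re^{2\sigma t})$. In $\Sigma$,
$$
|\phi(t)|\le\exp\bigl(-\tfrac12\re^{2\sigma\Re t}\bigr),\qquad
|\phi(t)-1|\le\min\{2,\re^{2\sigma\Re t}\}.
$$
The function $u^\circ:=p\sum_{n\ge0}(\check M^1_+)^n\phi$ has the form
$u^\circ(t)=\EE[\phi(t+\beta)]$ for a finite random variable $\beta\ge0$. By
Eq.~(\ref{eq:WH}),
$$
g:=(\check V-\check M)\,u^\circ
=(\check V-1)\,u^\circ+p\,(1-\check M^1_-)(\phi-1).
$$
Hence $|g(t)|\le C\min\{1,\re^{2\sigma\Re t}\}$ in $\Sigma$, and so
$|g|_{-\sigma}<\infty$.

Apply Proposition \ref{pr5}, for the data $(-a_1,a_2,-\xi)$, to the
right-hand sides $g(t)\exp(-(1-r)\re^t)$. The resulting solutions have norms
at most $C|g|_{-\sigma}/p$ in $\calA$. Along a sequence $r\uparrow1$, they
converge locally uniformly, and boundedly on $\RR$, to some $u\in\calA$. By
dominated convergence, $(\check V-\check M)(u^\circ-u)=0$ on $\RR$.

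Let $\rho^\circ$ be the probability density with Fourier transform
$\EE[\exp(-|k\re^\beta|^{2\sigma})]$, which is a mixture of Cauchy or of
normal densities. Set $\rho:=\rho^\circ-2\,\Re Ju$. Then $\hat\rho(0)=1$ and
$\hat\rho(k)=(u^\circ-u)(\ln k)$ for $k>0$. This gives Eq.~(\ref{eq:rho}) for
$k\ge0$, and complex conjugation gives it for $k<0$.

Write $\rho_a(x):=a\rho(ax)$ for $a>0$. Equation (\ref{eq:rho}) says that
$\rho=\Gamma*\EE[\rho_\alpha]$. For $h\in\calI$, a change of variable yields
$$
T^n(h*\rho)=\EE\bigl[h*\rho_{\exp S_n}\bigr].
$$
Taking $n=1$, we see that $h*\rho$ satisfies Eq.~(\ref{eq:Gamma}). Since
$\rho_a$ is an approximate identity as $a\to\infty$, we also have
\begin{equation}\label{eq:limit}
T^n(h*\rho)\to h\quad\text{weak$^*$ in }L^\infty\qquad(n\to\infty).
\end{equation}
In particular, the map $h\mapsto h*\rho$ is injective.

To prove surjectivity, let $y$ be a real bounded solution and put
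$A_r:=(1-r)\sum_{n\ge0}r^nT^{n+1}$. Choose $r_j\uparrow1$ so that $A_{r_j}y$
has a weak$^*$ limit $h$. The norm of $(1-T)A_r$ is at most $2(1-r)$, so
$Th=h$. The Choquet--Deny theorem \cite{CD} states that a bounded solution of
$Mf=f$ has every point of the support of $\xi$ as a period (almost
everywhere, if $f$ is only measurable). Applying it to $f(t)=h(\pm\re^t)$, we
get $h\in\calI$.

The function $y_1:=y-h*\rho$ is a bounded solution, and $A_{r_j}y_1\to0$
weak$^*$ by Eq.~(\ref{eq:limit}). Return to the functions $u_r$ and
$f_r=Ju_r$ associated with $g_b$. We have
$f_r=\sum_{n\ge0}r^nT_*^n\,J(1-rM)u_r$, so Eq.~(\ref{eq:dual}) becomes
$$
\int_\RR y_1\,Jg_b\,\rd x=\int_\RR\bigl(J(1-rM)u_r\bigr)\,A_ry_1\,\rd x.
$$
By Propositions \ref{pr4} and \ref{pr5}, the first factor on the right stays
in a compact subset of $L^1$. Hence the right-hand side tends to zero along
$r_j$. By Eq.~(\ref{eq:test}), $y_1$ is constant, and the constant is zero
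because $A_{r_j}y_1\to0$. Thus $y=h*\rho$.

Finally, the closed multiplicative group generated by $\supp\mu$ is either
$q^{\mathbb Z}$ for some $q>1$ or all of $(0,\infty)$. In the first case
$\calI$ is infinite-dimensional. In the second it is spanned by the
indicators of the two half-lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}{\rm(a)}]
Let $y$ be a bounded solution, so that $y$ is the convolution of $\Gamma$
with the right-hand side of Eq.~(\ref{eq:shift}). For $f\in L^1$, Fubini's
theorem and a change of variable give $\int fy=\EE\int f_1y$, where
$$
\hat f_1(k)=\re^{-\ri k\alpha\gamma}\,\hat f(\alpha k)/P(\ri\alpha k).
$$
Iterate this with independent copies $(\alpha_j,\gamma_j)$, and put
$\Pi_j:=\alpha_1\cdots\alpha_j$, so that $|\Pi_j|=\re^{S_j}$. We obtain
$\int fy=\EE\int f_ny$, where, for some real random $c_n$,
$$
\hat f_n(k/\Pi_n)=\re^{\ri c_nk}\hat f(k)\,R_n(k),\qquad
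R_n(k):=\prod_{j=0}^{n-1}\frac1{P(\ri k/\Pi_j)}.
$$
Neither the dilation nor the factor $\re^{\ri c_nk}$ affects $\|f_n\|_{L^1}$.

Take $\hat f$ smooth, with compact support
$\Lambda\subset\RR\setminus\{0\}$. Constants may now depend on $f$ and $P$.
Choose $L>0$ such that $|P(\ri k/a)|\ge2$ for $k\in\Lambda$ and
$0<|a|<\re^{-L}$, and put
$$
N_n:=\#\{0\le j<n:S_j<-L\},\qquad d_j:=\min\{1,\re^{-S_j}\}.
$$
On $\Lambda$, the $j$-th factor of $R_n$ has modulus at most $1$, and its
derivative has modulus at most $Cd_j$. At least $N_n$ factors have modulus at
most $\frac12$. Therefore Eq.~(\ref{eq:CB}) gives
\begin{equation}\label{eq:fn}
\|f_n\|_{L^1}\le C\,2^{-N_n}\Bigl(1+\sum_{j<n}d_j\Bigr).
\end{equation}

By condition (\ref{eq:low}), $N_n\to\infty$ a.s. For each $m\ge0$, the
indices $j$ with $N_j=m$ form an interval that starts at a stopping time and
ends at the first visit of the walk to $(-\infty,-L)$ from that time on. By
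the strong Markov property and Proposition \ref{pr1}(ii), the expected sum of
$d_j$ over this interval is at most $1+\re^LC_0$. Hence
$$
\EE\sum_{j\ge0}2^{-N_j}d_j\le2\,(1+\re^LC_0)<\infty.
$$
Since $2^{-N_n}d_j\le2^{-N_j}d_j$ for $j<n$, dominated convergence in
Eq.~(\ref{eq:fn}) shows that $\EE\|f_n\|_{L^1}\to0$. Thus $\int fy=0$ for
every such $f$, which means that the distribution $\hat y$ is supported at
the origin. So $y$ is a polynomial and, being bounded, is constant.
\end{proof}

\end{document}
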